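# Kadanoff–Baym Error Estimates and Optimal Bounds on the CP Asymmetry in Resonant Leptogenesis

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Kadanoff–Baym equations for $\mathcal N$ heavy Majorana neutrinos coupled to an expanding plasma with a finite correlation time. Without an ansatz for the heavy-neutrino propagators, we reduce them to density-matrix equations with tree-level couplings and bound the remainder *uniformly in the mass splittings*. The bound excludes any further resonantly enhanced source, so that adding the mixing and oscillation asymmetries counts one effect twice. We then prove that the total effective CP asymmetry obeys $|\varepsilon|\le\mathcal N-1$, and that this is optimal. For quasi-degenerate seesaw neutrinos at temperatures well below their mass, we obtain $|\varepsilon|\le\mathcal N-2+(1-\sqrt r)/(1+\sqrt r)$, where $r=\min\{1,(m_{\rm mid}+m_{\min})/m_{\max}\}$ is fixed by the light-neutrino masses. This resonant counterpart of the Davidson–Ibarra bound is optimal if $m_{\min}=0$ or $r=1$.

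## 1. Introduction

The heavy Majorana neutrinos of the seesaw mechanism can account for the baryon asymmetry of the Universe through leptogenesis [1]. In Resonant Leptogenesis (RL) [2], nearly degenerate masses enhance the CP asymmetry, and the mechanism can operate near the electroweak scale. The heavy neutrinos then mix and oscillate as they decay, and a transport theory must describe both effects.

Dev, Millington, Pilaftsis and Teresi [3] addressed this problem in the Kadanoff–Baym (KB) formalism. They treated two scalar flavours at fourth order in the Yukawa couplings $h$, in the weakly-resonant regime $\Gamma\ll\Delta M\ll M$. Their asymmetry is proportional to $\varepsilon_{\rm mix}+\varepsilon_{\rm osc}$, as in their semi-classical analysis of Majorana neutrinos [4], and is about twice as large as either term.

Other derivations yield density-matrix equations with no separate mixing source [5–10]. Solutions in a static Universe [11–13] exhibit cancellations between mixing and oscillation terms, although Ref. [12] still finds that the two can add. Jukkala, Kainulainen and Rahkila [14] allow for expansion and arbitrary splittings, and close their equations with a local ansatz. To our knowledge, none of these treatments bounds the discarded terms, which is where Ref. [3] locates the additional source (for a review, see [15]). The additive formula remains in use [16].

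A second question is how large the resonant asymmetry can be. For hierarchical masses it is limited by the light-neutrino spectrum [17, 18]. For two quasi-degenerate states it can approach unity [2, 7]. A third state enhances it [19] and removes its suppression for degenerate light neutrinos [20]. The recent bound of Ref. [21] avoids the resonance by assuming $\Delta M>100\,\Gamma$.

In this paper we obtain three results for an arbitrary number of flavours:

1. an error estimate for the density-matrix equations that is independent of the mass splittings, Eqs. (3.7)–(3.9);
2. the optimal bound (6.2) on the effective CP asymmetry;
3. the bound (6.8) in terms of the light-neutrino masses, valid throughout the resonance.

The density-matrix equations themselves and their two-flavour solution are known. Our error estimate adapts ideas from the theory of open quantum systems [22], especially the near-identity redefinition of the state used by Nathan and Rudner [23].

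Section 2 specifies the model, and Section 3 derives the transport equations. Section 4 identifies the double counting, and Section 5 gives the strong-washout solution. The bounds are proved in Section 6, and we conclude in Section 7. Appendix A constructs the models that saturate the bounds.

## 2. Seesaw Model in an Expanding Plasma

We consider

$$
\mathcal L\supset-h_{\alpha i}\bar L_\alpha\tilde\Phi N_i-\tfrac12M_i\overline{N_i^c}N_i+{\rm H.c.},\qquad i=1,\dots,\mathcal N. \tag{2.1}
$$

We use conformal time $t$, set the comoving temperature to one and write $z_i(t)=M_i/T$. For comoving momentum $\mathbf k$ and helicity $s=\pm$, the Weyl modes at $\mathbf k$ and their conjugates at $-\mathbf k$ form a $2\mathcal N$-component vector $\psi$. Its free Hamiltonian is

$$
\mathsf H=\begin{pmatrix}sk&z\\ z&-sk\end{pmatrix},\qquad z={\rm diag}(z_i), \tag{2.2}
$$

with eigenvalues $\pm E_i=\pm(k^2+z_i^2)^{1/2}$. The vector $\psi$ couples to lepton and antilepton channels $c=\alpha,\bar\alpha$ through the rows $\mathsf h_\alpha=(h_\alpha,0)$ and $\mathsf h_{\bar\alpha}=(0,h_\alpha^*)$.

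Define $F_{ab}(t,t')=\langle\psi_b^\dagger(t')\psi_a(t)\rangle$ and $A_{ab}(t,t')=\langle\{\psi_a(t),\psi_b^\dagger(t')\}\rangle$, with $A(t,t)=1$. The KB equations (see e.g. [11, 15]) are

$$
\begin{aligned}
(\partial_t+i\mathsf H)A(t,t')&=-\int_{t'}^{t}d\tau\,\Sigma(t,\tau)A(\tau,t'),\\
(\partial_t+i\mathsf H)F(t,t')&=-\int_0^{t}d\tau\,\Sigma(t,\tau)F(\tau,t')+\int_0^{t'}d\tau\,\Sigma^<(t,\tau)A(\tau,t').
\end{aligned}\tag{2.3}
$$

Here $\Sigma=\Sigma^<+\Sigma^>$, and each self-energy is a sum over channels. At equal times, $\rho(t)=F(t,t)$ obeys

$$
\dot\rho+i[\mathsf H,\rho]=-\sum_cC_c,\qquad
C_c=\int_0^td\tau\,\big[\Sigma_c(t,\tau)F(\tau,t)-\Sigma_c^<(t,\tau)A(\tau,t)\big]+{\rm H.c.} \tag{2.4}
$$

The flux into channel $c$ is ${\rm Tr}\,C_c$. The comoving density of $L_\alpha-B/3$ therefore satisfies

$$
\dot n_\alpha=\tfrac12\sum_s\int_{\mathbf k}{\rm Tr}\,(C_\alpha-C_{\bar\alpha}), \tag{2.5}
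$$

where $\int_{\mathbf k}=\int d^3k/(2\pi)^3$ and the factor $1/2$ compensates for the doubling of modes.

As in Ref. [3], we keep the $O(h^2)$ self-energies, which (2.3) resums to all orders, and take the plasma to be in local equilibrium. Standard Model corrections may be included in its spectral functions. Self-energies of order $h^4$, which contain the vertex asymmetry, and coherences between charged-lepton flavours [24] lie outside this system.

We make three assumptions, expressed through a small parameter $\lambda$.

**(i) Weak coupling and slow expansion.** We have $\|h\|^2\le\lambda$, $|\dot z_i|\le\lambda$ and $|\ddot z_i|\le\lambda^2$. The $z_i$ lie in a fixed interval $[z_-,z_+]\subset(0,\infty)$, and $k\le k_{\max}$.

**(ii) Positivity.** The Wightman self-energies $\Sigma_c^\gtrless$ are positive kernels, and $0\le\rho(0)\le1$.

**(iii) Local equilibrium with finite memory.** Up to terms whose norm has a $\tau$-integral of order $\lambda^2$,

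$$
\Sigma_c^{(<)}(t,\tau)=\mathsf h_c^\dagger\mathsf h_c\,\sigma_c^{(<)}(t-\tau;t). \tag{2.6}
$$

The Fourier transforms $\int du\,e^{i\omega u}\sigma(u;t)$ of $\sigma_c$ and $\sigma_c^<$ are $\gamma_c(\omega;t)$ and $\gamma_c(\omega;t)f_F(\omega-\mu_c)$. Here $f_F$ is the Fermi function, $\mu_{\bar\alpha}=-\mu_\alpha=O(1)$ and $\dot\mu_c=O(\lambda)$. Both kernels satisfy

$$
\int du\,(1+u^2)|\sigma|=O(1),\qquad\int du\,(1+u^2)|\partial_t\sigma|=O(\lambda). \tag{2.7}
$$

Finally, $\gamma_c$ is bounded below by a positive constant for $z_-^2\le\omega^2\le k_{\max}^2+z_+^2$.

Condition (2.7) presupposes a smooth ultraviolet regulator and thresholds smoothed by interactions in the plasma. Constants implied by $O(\cdot)$ may depend on the regulator, on $\mathcal N$ and on the fixed bounds above. *No assumption is made about the mass splittings.* For TeV masses and Yukawa couplings of typical seesaw size, $\lambda\sim10^{-12}$.

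## 3. Quantum Transport Equations

### 3.1 Estimate of the Memory Integrals

The second equation in (2.3) has the solution

$$
F(t,t')=A(t,0)\rho(0)A(0,t')+\int_0^td\tau\int_0^{t'}d\tau'\,A(t,\tau)\Sigma^<(\tau,\tau')A(\tau',t'). \tag{3.1}
$$

The same formula, with $1-\rho(0)$ and $\Sigma^>$, gives $A-F$. By (ii), both kernels are positive. Since $A(t,t)=1$, the Cauchy–Schwarz inequality gives $\|F(t,t')\|\le1$ and $\|A(t,t')\|\le1$. The right-hand sides of (2.3) are therefore $O(\lambda)$ at all times.

Together with $\|\mathsf H(t-u)-\mathsf H(t)\|\le\lambda u$, this shows that the $u$-derivative of $e^{-i\mathsf H(t)u}F(t-u,t)$ is $O(\lambda(1+u))$, and likewise for $A$. Integrating, we find

$$
\begin{aligned}
F(t-u,t)&=e^{i\mathsf H(t)u}\rho(t)+O(\lambda(1+u^2)),\\
A(t-u,t)&=e^{i\mathsf H(t)u}+O(\lambda(1+u^2)).
\end{aligned}\tag{3.2}
$$

Let $\hat\sigma(\omega)=\int_0^\infty du\,e^{i\omega u}\sigma(u;t)$, so that $\hat\sigma_c=\gamma_c/2+iv_c$ with $v_c$ real. We insert (3.2) into (2.4) and extend the integral to $u=\infty$. By (2.7),

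$$
C_c=\mathsf h_c^\dagger\mathsf h_c\big[\hat\sigma_c(\mathsf H)\rho-\hat\sigma_c^<(\mathsf H)\big]+{\rm H.c.}+\mathcal R. \tag{3.3}
$$

Throughout, $\mathcal R$ denotes any term of order $\lambda^2+\lambda/(1+t^2)$. Its second part comes from the tail $u>t$.

### 3.2 Heavy-Neutrino and Lepton Rate Equations

A separate rotation $\mathsf O$ for each flavour brings $\mathsf H$ to $\mathsf E={\rm diag}(E,-E)$. It is smooth even at exact degeneracy. In the positive-energy block, the coupling rows become

$$
\mathsf h_{\alpha i}=h_{\alpha i}\sqrt{\frac{E_i+sk}{2E_i}},\qquad
\mathsf h_{\bar\alpha i}=h^*_{\alpha i}\sqrt{\frac{E_i-sk}{2E_i}}. \tag{3.4}
$$

The rotation adds $-[\mathsf O^T\dot{\mathsf O},\rho]$ to $\dot\rho$. The matrix $\mathsf O^T\dot{\mathsf O}$ connects only energies of opposite sign.

Introduce the derivation $\mathcal D=d/dt+i[\mathsf E,\,\cdot\,]$, and call a matrix $B$ *removable* if $B=i[\mathsf E,S]$ with $S=O(\lambda)$ and $\dot S=O(\lambda^2)$. Since $\mathcal D\rho=O(\lambda)$, a removable matrix satisfies

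$$
B=\mathcal DS+O(\lambda^2),\qquad B\rho=\mathcal D(S\rho)+O(\lambda^2). \tag{3.5}
$$

Two kinds of coefficient are removable. The first consists of the entries in (3.3) and in $\mathsf O^T\dot{\mathsf O}$ that connect opposite signs of the energy, because they can be divided by $E_i+E_j\ge2z_-$.

The second consists of entries $(\mathsf h_c^\dagger\mathsf h_c)_{ab}\,\phi(\mathsf E_a,\mathsf E_b;t)$ within one block, with $\phi(x,x;t)=0$. Here we use

$$
\frac{\phi(x,y;t)}{x-y}=\int_0^1d\theta\,(\partial_1\phi)(y+\theta(x-y),y;t).
$$

Suppose that $\phi$ has bounded first and second energy derivatives and that $\partial_t\partial_1\phi=O(\lambda)$. Then this quotient is $O(1)$ and its total time derivative is $O(\lambda)$, however small $x-y$ may be. Assumption (iii) guarantees these properties for the functions below.

Within each block, define

$$
\begin{aligned}
(\Gamma_c)_{ab}&=(\mathsf h_c^\dagger\mathsf h_c)_{ab}\sqrt{\gamma_c(\mathsf E_a)\gamma_c(\mathsf E_b)},\\
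(V_c)_{ab}&=\tfrac12(\mathsf h_c^\dagger\mathsf h_c)_{ab}\,[v_c(\mathsf E_a)+v_c(\mathsf E_b)],
\end{aligned}\tag{3.6}
$$

together with $f=f_F(\mathsf E)$ and $f_c=f_F(\mathsf E-\mu_c)$. Note that $\Gamma_c\ge0$. The coefficients of

$$
C_c^0=\tfrac12\{\Gamma_c,\rho-f_c\}+i[V_c,\rho-f]
$$

agree with those of (3.3) whenever $\mathsf E_a=\mathsf E_b$, so their differences are removable. By (3.5), $C_c=C_c^0+\mathcal DX_c+\mathcal R$ with a Hermitian $X_c=O(\lambda)$. Similarly, $[\mathsf O^T\dot{\mathsf O},\rho]=\mathcal DX_0+O(\lambda^2)$.

Since ${\rm Tr}\,\mathcal DX_c$ is a total derivative, all these terms are absorbed by the $O(\lambda)$ shifts

$$
\tilde\rho=\rho+X_0+\sum_cX_c,\qquad
\tilde n_\alpha=n_\alpha-\tfrac12\sum_s\int_{\mathbf k}{\rm Tr}\,(X_\alpha-X_{\bar\alpha}).
$$

Replacing $\rho$ by $\tilde\rho$ in $C_c^0$ costs $O(\lambda^2)$. The negative-energy block is the particle–hole image of the positive-energy block and contributes equally to (2.5).

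From now on, we keep only the positive-energy block and write

$$
\delta=\tilde\rho-f,\quad\delta f_c=f_c-f,\quad\Gamma=\sum_c\Gamma_c,\quad Q_\alpha=\Gamma_\alpha-\Gamma_{\bar\alpha},
$$

as well as $\mathcal H=E+\sum_cV_c$ and $\Omega=\mathcal H-i\Gamma/2$. We have shown that *under assumptions (i)–(iii), every solution of the KB equations obeys, uniformly in the mass splittings,*

$$
\dot\delta=-\dot f-i(\Omega\delta-\delta\,\Omega^\dagger)+\tfrac12\sum_c\{\Gamma_c,\delta f_c\}+\mathcal R, \tag{3.7}
$$

$$
\dot{\tilde n}_\alpha=\sum_s\int_{\mathbf k}{\rm Tr}\,\big[Q_\alpha\delta-\Gamma_\alpha\delta f_\alpha+\Gamma_{\bar\alpha}\delta f_{\bar\alpha}\big]+\mathcal R. \tag{3.8}
$$

Only tree-level Yukawa couplings appear in these equations.

### 3.3 Error in the Lepton Asymmetry

Let $n_\alpha^{\rm DM}$ be the solution obtained by dropping $\mathcal R$, with the same initial data and the same functions $\mu_\alpha(t)$. The choice $\mu_\alpha=0$ isolates the source term studied in Ref. [3].

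Let $U(t,\tau)$ be the evolution operator generated by $\Omega$. An error $\mathcal R(\tau)d\tau$ in (3.7) changes the asymmetry at time $t$ by its trace against $\int_\tau^tdt'\,U^\dagger(t',\tau)Q_\alpha U(t',\tau)$. This matrix has norm at most one, because $-\Gamma\le Q_\alpha\le\Gamma$ and

$$
\int_\tau^tdt'\,U^\dagger(t',\tau)\,\Gamma\,U(t',\tau)=1-U^\dagger(t,\tau)U(t,\tau)\le1.
$$

Integrating $\mathcal R$ over $\tau$, we obtain

$$
|n_\alpha(t)-n_\alpha^{\rm DM}(t)|\le C\lambda\,(1+\lambda t), \tag{3.9}
$$

with $C$ independent of $\lambda$, $t$ and the splittings. If the $\mu_\alpha$ are instead fixed linear functions of the $n_\beta$, the equations have a Lipschitz constant of order $\lambda$. Gronwall's inequality then gives an $O(\lambda)$ error for bounded $\lambda t$.

At a fixed ratio of decay rate to Hubble rate, $\lambda t$ stays bounded as $\lambda\to0$. The error is then $O(h^2)$, the order of the non-resonant vertex asymmetry. An additional mixing source would contribute at order $h^2M/\Delta M$ in the weakly-resonant regime. This violates (3.9) once $\Delta M/M$ is small enough.

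## 4. Flavour Mixing and Double Counting

We now locate the mixing asymmetry within (3.7) and (3.8). We evaluate $\gamma_c$ at vanishing chemical potential and assume that every eigenstate of $\Omega$ decays. With all coefficients frozen at a given time, define the *yield matrix*

$$
Y_\alpha=\int_0^\infty du\,e^{i\Omega^\dagger u}Q_\alpha e^{-i\Omega u}. \tag{4.1}
$$

Its expectation value in a heavy-neutrino state is the net lepton number that the state releases. In the language of control theory, it is a difference of observability Gramians. It is the unique solution of

$$
\tfrac12\{\Gamma,Y_\alpha\}-i[\mathcal H,Y_\alpha]=Q_\alpha. \tag{4.2}
$$

Section 5 shows that the effective CP asymmetry, summed over the heavy states, is

$$
\varepsilon_\alpha=\tfrac12\sum_s{\rm Tr}\,Y_\alpha. \tag{4.3}
$$

We omit the index $\alpha$ to denote a sum over lepton flavours.

Let $\xi\ll1$ be the ratio of $\|\Gamma\|$ to the smallest level spacing of $\mathcal H$. In the eigenbasis of $\mathcal H$, the unit right eigenvectors $R_i$ of $\Omega$, with eigenvalues $\Omega_i$, form a matrix $R=1+O(\xi)$. For $Z=R^\dagger YR$, Eq. (4.1) gives

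$$
Z_{ij}=\frac{R_i^\dagger QR_j}{i(\Omega_j-\Omega_i^*)},\qquad
Z_{ii}=\frac{R_i^\dagger QR_i}{R_i^\dagger\Gamma R_i}\equiv\epsilon_i. \tag{4.4}
$$

Thus $\epsilon_i$ is the decay asymmetry computed with the resummed couplings $\mathsf h_cR$, that is, the mixing asymmetry.

Now ${\rm Tr}\,Y={\rm Tr}[Z(R^\dagger R)^{-1}]$. The matrix $R^\dagger R-1$ is $O(\xi)$ and has zero diagonal, whilst $Z_{ij}=O(\xi)$ for $i\ne j$. Hence

$$
{\rm Tr}\,Y=\sum_i\epsilon_i+O(\xi^2). \tag{4.5}
$$

*The equations with tree-level couplings already contain the whole mixing asymmetry.* For two flavours, this agreement was observed in Ref. [5].

The origin of the additive result can now be seen. The source in (3.8) may be written in either of two bases:

$$
{\rm Tr}\,Q\delta={\rm Tr}\big[(R^\dagger QR)\,R^{-1}\delta\,(R^\dagger)^{-1}\big]. \tag{4.6}
$$

The resummed couplings of Ref. [3] agree with $\mathsf h_cR$ to first order in $\xi$. There, however, they are contracted with the solution $\delta$ of the tree-level rate equation, without the compensating factors of $R^{-1}$.

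For vacuum rates and strong washout, $Q_{ii}=0$ and $\delta_{ij}\simeq-\dot f/\Gamma_{ii}$ for $i=j$, with off-diagonal entries smaller by $O(\xi)$. The excess is therefore

$$
{\rm Tr}\big[(R^\dagger QR-Q)\delta\big]\simeq-\dot f\sum_i\epsilon_i,
$$

which is the extra mixing term.

## 5. Analytic Solution for the Lepton Asymmetry

For a quasi-degenerate spectrum, $f$ is a flavour singlet up to relative corrections of order $\Delta M/T$. We drop $\mathcal R$ and linearize in $\mu_\alpha$. Equations (3.7), (3.8) and (4.2) then combine into

$$
\frac d{dt}\Big(n_\alpha+\sum_s\int_{\mathbf k}{\rm Tr}\,Y_\alpha\delta\Big)
=\sum_s\int_{\mathbf k}\Big[-\varepsilon_\alpha\dot f-f(1-f)\sum_\beta W_{\alpha\beta}\mu_\beta+{\rm Tr}\,\dot Y_\alpha\delta\Big], \tag{5.1}
$$

where $W_{\alpha\beta}=\delta_{\alpha\beta}{\rm Tr}(\Gamma_\alpha+\Gamma_{\bar\alpha})-{\rm Tr}\,Y_\alpha Q_\beta$.

When all modes relax faster than the Universe expands, the two terms containing the matrix $\delta$ are suppressed by the ratio of these rates. Dropping them is the strong-washout approximation [6, 7], in which $\varepsilon_\alpha$ takes the place of the usual decay asymmetry.

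For $T\ll M$, the rates take their vacuum values and $V_c$ is absorbed by renormalization. At leading order in $\Delta M/M$, and in the rest frame, both helicities have

$$
\mathcal H={\rm diag}(M_i),\qquad\Gamma=\frac M{8\pi}{\rm Re}(h^\dagger h),\qquad Q=\frac{iM}{8\pi}{\rm Im}(h^\dagger h). \tag{5.2}
$$

Time dilation rescales widths and splittings alike, so that $Y_\alpha$ is constant. Equation (5.1) then identifies $\varepsilon_\alpha$ as the coefficient of the integrated source for any washout strength.

For $\mathcal N=2$, choose units with $\bar\Gamma\equiv{\rm Tr}\,\Gamma/2=1$ and drop the trace of $\mathcal H$:

$$
\mathcal H=\tfrac x2\sigma_z,\qquad\Gamma=1+g_x\sigma_x+g_z\sigma_z,\qquad Q=b\,\sigma_y.
$$

With $Y=y_0+\mathbf y\cdot\boldsymbol\sigma$, Eq. (4.2) reads

$$
y_0+g_xy_x+g_zy_z=0,\quad y_x+g_xy_0=xy_y,\quad y_y+xy_x=b,\quad y_z+g_zy_0=0.
$$

Setting $g^2=g_x^2+g_z^2$ and $D=x^2(1-g_z^2)+1-g^2$, we find

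$$
\varepsilon=-\frac{2g_xbx}D,\qquad
W\equiv\sum_{\alpha\beta}W_{\alpha\beta}=2\bar\Gamma\Big[1-\frac{b^2(1-g^2)}D\Big]. \tag{5.3}
$$

The first expression agrees with Ref. [7] and, for one lepton flavour, with $\varepsilon_{\rm osc}$ of Ref. [3]. The second contains the known reduction of washout by interference [25].

For one lepton flavour, the attractor of (5.1) is $\mu\simeq\varepsilon MH/W$ in physical units, where $H$ is the Hubble rate. For $|x|\gg1$, this is one half of the result of Ref. [3].

## 6. Upper Bounds on the CP Asymmetry

For $\mathcal N\ge3$, the solution of (4.2) is unwieldy. Its trace can nevertheless be bounded for every $\mathcal H$ at once.

### 6.1 Bound from Unitarity and CPT

Let $Y_s=\sum_\alpha q_\alpha Y_{\alpha,s}$ and $Q_s=\sum_\alpha q_\alpha Q_{\alpha,s}$, with $q_\alpha={\rm sgn}\,\varepsilon_\alpha$ and the helicity shown explicitly. As in Section 3.3, $-\Gamma_s\le Q_s\le\Gamma_s$ implies $\|Y_s\|\le1$.

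CPT invariance and isotropy of the plasma give $\gamma_{\bar\alpha,s}=\gamma_{\alpha,-s}$. By (3.4) and (3.6), $\Gamma_-=\Gamma_+^T$ and $Q_-=-Q_+^T$. The trace of (4.2) is ${\rm Tr}\,\Gamma_sY_s={\rm Tr}\,Q_s$. Hence $\bar Y=(Y_++Y_-^T)/2$ satisfies

$$
{\rm Tr}\,\Gamma_+\bar Y=0,\qquad\|\bar Y\|\le1,\qquad{\rm Tr}\,\bar Y=\sum_\alpha|\varepsilon_\alpha|. \tag{6.1}
$$

It follows that ${\rm Tr}\,\bar Y={\rm Tr}[(1-\Gamma_+/\|\Gamma_+\|)\bar Y]$, where the matrix in parentheses is positive semi-definite. Therefore, *at any temperature and momentum,*

$$
|\varepsilon|\le\sum_\alpha|\varepsilon_\alpha|\le\mathcal N-\frac{{\rm Tr}\,\Gamma}{\|\Gamma\|}\le\mathcal N-1. \tag{6.2}
$$

Appendix A shows that $\mathcal N-1$ cannot be lowered. In particular, the familiar limit $|\varepsilon|\le1$ is special to two flavours.

### 6.2 Bound from the Light-Neutrino Masses

We now use the rates (5.2) and the tree-level seesaw relation at leading order in $\Delta M/M$, namely $m_\nu\propto hh^T$. A common rescaling of $\mathcal H$, $\Gamma$ and $Q$ leaves $Y$ unchanged. We may therefore normalize

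$$
h^\dagger h=\Gamma+Q,\qquad{\rm Tr}\,\Gamma=2,\qquad m_\nu=hh^T.
$$

In terms of the singular values of $m_\nu$, define

$$
r=\min\Big\{1,\frac{m_{\rm mid}+m_{\min}}{m_{\max}}\Big\},\qquad d=\frac{1-r}{1+r}.
$$

Mirsky's inequality [26] states that the trace norm $\|B-B'\|_1$ is at least the sum of the absolute differences of the ordered singular values of $B$ and $B'$. For any rank-one matrix $B$ of norm $\beta$, it gives

$$
\|m_\nu-B\|_1\ge|\beta-m_{\max}|+m_{\rm mid}+m_{\min}\ge r\beta. \tag{6.3}
$$

The last step follows by treating $\beta\le m_{\max}$ and $\beta>m_{\max}$ separately.

**Reduction to two eigenvalues.** Let $e_1\le\dots\le e_{\mathcal N}\le1$ be the eigenvalues of $Y$, with orthonormal eigenvectors $v_j$. Since $\varepsilon\le\mathcal N-2+e_1+e_2$, it suffices to bound $e_1+e_2$, which we may assume to be positive. Then $\Gamma$ has rank at least two, since otherwise the traceless matrix $Q$, and with it $Y$, would vanish.

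The commutator drops out of the diagonal elements of (4.2) in this basis, leaving

$$
e_j\,v_j^\dagger\Gamma v_j=v_j^\dagger Qv_j. \tag{6.4}
$$

These quantities sum to ${\rm Tr}\,Q=0$, so $e_1\le0$. Write $v_1^\dagger\Gamma v_1=1+\zeta$ and $v_1^\dagger Qv_1=-q$. Summing (6.4) over $j\ge2$ gives

$$
e_2(1-\zeta)\le q=|e_1|(1+\zeta).
$$

As $e_2>|e_1|$, we have $\zeta>0$, and the rank condition gives $\zeta<1$. Thus

$$
e_1+e_2\le\frac q{1-\zeta}-\frac q{1+\zeta}=\frac{2q\zeta}{1-\zeta^2}. \tag{6.5}
$$

**Constraint from the light masses.** A real flavour rotation preserves $hh^T$ and can bring ${\rm Re}\,v_1$ and ${\rm Im}\,v_1$ into the span of the first two basis vectors. Write the corresponding block of $h^\dagger h$ as

$$
P=a+\mathbf g'\cdot\boldsymbol\sigma+b'\sigma_y,
$$

with $\mathbf g'$ in the $x$–$z$ plane. The remaining columns of $h$ have total squared norm $2(1-a)$. They contribute to $m_\nu$ a matrix of trace norm at most $2(1-a)$.

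The first two columns contribute a matrix whose squared singular values are the eigenvalues of $PP^*$. From the trace and determinant of $PP^*$, these singular values are $(a^2-b'^2)^{1/2}\pm|\mathbf g'|$. Define

$$
S=(a^2-b'^2)^{1/2}+1-a,\qquad g=|\mathbf g'|-(1-a),\qquad b=(1-S^2)^{1/2}.
$$

Here $b\ge|b'|$, because $b^2-b'^2=2(1-a)[a-(a^2-b'^2)^{1/2}]$.

Take for $B$ in (6.3) the leading singular component of the contribution of the first two columns. Its norm is $S+g$, and the rest of $m_\nu$ has trace norm at most $S-g$. Hence $S-g\ge r(S+g)$, that is,

$$
g\le dS. \tag{6.6}
$$

Let $\ell\le1$ be the length of the projection of the Bloch vector of $v_1$ onto the $x$–$z$ plane. Then

$$
\zeta\le|\mathbf g'|\ell-(1-a)\le g\ell,\qquad
q=|b'|\sqrt{1-\ell^2}\le b\sqrt{1-\zeta^2/g^2}.
$$

In particular $g>0$. Also $g\le\|\Gamma\|-1<1$.

**Maximization.** We insert the bound on $q$ into (6.5) and use

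$$
g^2(1-\zeta^2)=(g^2-\zeta^2)+\zeta^2(1-g^2)\ge2\zeta\sqrt{g^2-\zeta^2}\sqrt{1-g^2}.
$$

This gives $e_1+e_2\le bg/\sqrt{1-g^2}$, which increases with $g$. The case $r=0$ is covered by (6.2), so let $r>0$. Put $u=1-d^2S^2$ and $u_0=\sqrt{1-d^2}=2\sqrt r/(1+r)$. By (6.6),

$$
(e_1+e_2)^2\le\frac{(1-u)(u-u_0^2)}{d^2u}\le\frac{(1-u_0)^2}{d^2}=\Big(\frac{1-\sqrt r}{1+\sqrt r}\Big)^2, \tag{6.7}
$$

with the maximum at $u=u_0$. The replacement $h\to h^*$ reverses the sign of $Y$ and preserves the light masses. We conclude that, *for every ratio of the splittings to the widths,*

$$
\boxed{\;|\varepsilon|\le\mathcal N-2+\frac{1-\sqrt r}{1+\sqrt r}\;} \tag{6.8}
$$

By Appendix A, *the right-hand side is the exact supremum whenever $m_{\min}=0$ or $m_{\min}\ge m_{\max}-m_{\rm mid}$.*

There is also a flavoured version. Diagonalize $\Gamma$ by a real rotation, and take for $B$ the contribution of the longest column of $h$. Then (6.3) gives ${\rm Tr}\,\Gamma-\|\Gamma\|\ge r\|\Gamma\|$, and (6.2) becomes

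$$
\sum_\alpha|\varepsilon_\alpha|\le\mathcal N-1-r. \tag{6.9}
$$

For $\Delta m^2_{\rm sol}=7.5\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{\rm atm}=2.5\times10^{-3}\,{\rm eV}^2$, the suprema of $|\varepsilon|$ are as follows.

| Light spectrum | $\mathcal N=2$ | $\mathcal N=3$ |
|---|---|---|
| Normal, $m_{\min}=0$ | 0.41 | 1.41 |
| Inverted, $m_{\min}=0$ | 0.0038 | 1.0038 |
| Normal, $m_{\min}\gtrsim28$ meV | not realizable | 1 |
| Inverted, $m_{\min}\gtrsim0.8$ meV | not realizable | 1 |

## 7. Conclusions

Under the assumptions of Section 2, the KB equations of RL agree with density-matrix equations with tree-level couplings, up to an error that has no resonant enhancement. This holds for any number of Majorana neutrinos and any mass splittings in an expanding Universe. The mixing asymmetry is contained in those equations. The factor of two of Ref. [3] arises from evaluating the couplings and the density matrix in different bases.

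Unitarity and CPT limit the total effective asymmetry to $\mathcal N-1$, and the light-neutrino masses reduce this limit to (6.8). For three degenerate heavy neutrinos and a normally ordered light spectrum with $m_{\min}=0$, the supremum is about $1.41$.

We have not evaluated the constant in (3.9), which depends on the plasma correlators and the regulator. For $0<m_{\min}<m_{\max}-m_{\rm mid}$, the bound (6.8) holds, but we have not determined the optimal value. The bounds apply to the source, and the final baryon asymmetry depends in addition on washout and on the lifetimes of the narrow states.

## Appendix A. Saturation of the Bounds

We use the normalization $h^\dagger h=\Gamma+Q$. The decay amplitudes into leptons and antileptons are then $h/\sqrt2$ and $h^*/\sqrt2$. Any real symmetric $\mathcal H$ is admissible, since it can be diagonalized without changing $hh^T$.

### A.1 Two Flavours

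For $0<r\le1$, choose

$$
h^\dagger h=1+g\sigma_x+b\sigma_y,\qquad S^2=\frac1{1+u_0},\qquad g=dS,\qquad b=\sqrt{1-S^2},
$$

and $x=-\sqrt{1-g^2}$. The light masses are $S\pm g$, with ratio $r$. Equation (5.3) gives

$$
\varepsilon=\frac{bg}{\sqrt{1-g^2}}=\frac{1-\sqrt r}{1+\sqrt r}.
$$

Rescaling $h$ and multiplying it from the left by a unitary matrix reproduces any mass scale and lepton mixing matrix.

### A.2 Additional Flavours

Start from a two-flavour system with $\Gamma>0$ and $|x|\ge|b|$, as is the case above. The real matrix $\mathcal H+\frac12{\rm Im}(h^\dagger h)$ has the real eigenvalues $\pm\frac12\sqrt{x^2-b^2}$. Let $w$ be a real eigenvector, with eigenvalue $E_0$.

For small $p>0$, add states $j=3,\dots,\mathcal N$. Give each the Yukawa column $ip\,hw$, the diagonal energy $E_0+jp$ and the mass mixing $-\frac p2\Gamma w$ with the original pair.

At $p=0$, the real eigenvalue $E_0$ of $\Omega$ is separated from those of the damped pair. Its degeneracy is lifted at first order in $p$. The new eigenvectors are

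$$
R_j=\big(ipw+O(p^2),\ \mathbf e_j+O(p)\big), \tag{A.1}
$$

where $\mathbf e_j$ is a basis vector. Indeed, the upper components of the eigenvalue equation at order $p$ read

$$
i(\mathcal H-E_0)w-\tfrac12\Gamma w+\tfrac12h^\dagger h\,w
=i\big[\mathcal H+\tfrac12{\rm Im}(h^\dagger h)-E_0\big]w=0.
$$

The lepton amplitude of $R_j$ is $\sqrt2\,ip\,hw+O(p^2)$, with $|hw|^2=w^T\Gamma w>0$. In the antilepton amplitude, the terms of order $p$ cancel. Each new state therefore decays, and $R_j^\dagger YR_j\to1$ by the second formula in (4.4), which holds for any decaying eigenvector. Since $\|Y\|\le1$, also $Y_{jj}\to1$.

On the invariant subspace that tends to the original pair, the evolution decays at a rate bounded away from zero. That block of $Y$ thus tends to its two-flavour value, and

$$
\lim_{p\to0}\varepsilon=\mathcal N-2+\varepsilon_{\rm pair}. \tag{A.2}
$$

To preserve $m_\nu$ exactly, replace $h$ by $h[1-(\mathcal N-2)p^2ww^T]^{-1/2}$ in all Yukawa columns. This is a relative change of order $p^2$ and does not affect the argument.

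Hence (6.8) is optimal for $m_{\min}=0$ and $r>0$. For $r=0$, take $b=-x=\sqrt{1-g^2}$, for which $\varepsilon_{\rm pair}=g$, and let $g\to1$. This also proves that $\mathcal N-1$ is optimal in (6.2).

### A.3 Light Spectra with $r=1$

Apply the construction of Appendix A.2 to the pair with $g=0$ and $b=x=1$, for which $\varepsilon_{\rm pair}=0$. We obtain $\varepsilon$ arbitrarily close to $\mathcal N-2$, with a rank-one Yukawa matrix obeying $hh^T=0$. Hence $h^\dagger h\propto\nu^*\nu^T$, where $\nu^T\nu=0$ and $\nu^\dagger\nu=1$.

Let $h_0$ reproduce the desired $m_\nu$. After a real rotation of $h_0$, we may assume that $h_0\nu^*\ne0$. The complex orthogonal transformation [27]

$$
h_\theta=h_0\exp\big[\theta(\nu^*\nu^T-\nu\nu^\dagger)\big]
$$

preserves $m_\nu$, and $e^{-\theta}h_\theta\to h_0\nu^*\nu^T$ as $\theta\to\infty$.

We scale the splittings together with the widths. Since $Y$ is continuous wherever all eigenstates decay, $\varepsilon$ tends to its value in the rank-one model. Thus $\mathcal N-2$ can be approached for every realizable light spectrum, which saturates (6.8) and (6.9) for $r=1$.
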